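\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\title{Elementary Safety Proofs\\ for Data-Driven Capital Buffers in Ruin Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an insurer who sets a capital buffer from \(n\) observations of an unknown increment law and wants the overall probability of ruin to decay like \(e^{-cn}\). Henkes, van Parys and Zwart identified a profile \(f^*\) that separates safe from unsafe rules, and proved the safety of a nonparametric version. Their proofs use Varadhan's lemma and, in the nonparametric case, convex duality and an aggregation inequality for exp-concave functions.

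We prove these results at full strength without any of those tools. A union bound shows that safety depends only on the lower tail of the buffer. Each half of the threshold theorem then follows by applying the large-deviation hypothesis to a sublevel set or a neighbourhood. The nonparametric dual rule is shown to be safe by rounding four coefficients. Finally, a reweighting of the sample shows that the exact profile is safe for every class defined by finitely many moments.
\end{abstract}

\section{Introduction}

In the random walk model of an insurance portfolio, ruin occurs when the all-time maximum \(M\) of the net losses exceeds the capital buffer. If the increments have law \(P\) and adjustment coefficient \(\gamma(P)\), Lundberg's inequality \cite{AA} states that
\begin{equation}\label{eq:lundberg}
   \Prob_P\{M>x\}\le e^{-\gamma(P)x},\qquad x\ge0 .
\end{equation}
A buffer of size \(cn/\gamma(P)\) thus keeps the ruin probability below \(e^{-cn}\). When \(P\) is known only through \(n\) observations, the buffer is random, and ruin may also be caused by a sample that looks too favourable.

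Henkes, van Parys and Zwart \cite{HPZ} determine how much capital this requires. Suppose that the buffer is based on a statistic with large-deviation rate function \(I_P\), and that \(P\) belongs to a class \(\mathcal P\). Their main result is that
\begin{equation}\label{eq:fstar}
   f^*(c,q)=\sup_{P\in\mathcal P}\frac{(c-I_P(q))_+}{\gamma(P)}
\end{equation}
is a threshold for the buffer divided by \(n\). Lower semicontinuous rules above \(f^*\) attain the exponent \(c\), and regular rules that dip below it do not \cite[Theorems~4.2 and~4.4]{HPZ}. For a nonparametric class given by two exponential moments, they prove safety by a separate and considerably longer argument \cite[Proposition~6.5]{HPZ}. This paper gives simpler proofs of all three statements.

Our arguments draw on several lines of earlier work. The problem, the profiles and the three statements are due to \cite{HPZ}, which builds on the optimality theory for data-driven decisions in \cite{PEK}. We know of no other proof of these statements. Slicing the range of a function into finitely many levels is a classical way to obtain Laplace upper bounds \cite[Theorem~1.2.1]{DE}. Our lower bound uses the same localization as \cite{HPZ}.

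The nonparametric results are related to deviation bounds for entropy projections of an empirical law. For one mean constraint and bounded observations, such a bound was obtained with a grid on the dual variable in \cite[Lemma~6]{CGMMS}; see also \cite[Proposition~13]{GHMS}. The sharp one-constraint bound is in \cite{MRSWW}. For several constraints, \cite{AJG} combines duality with exp-concave aggregation, and \cite{HPZ} follows that route. We return to the grid, and observe that rounding \emph{upward} makes any continuity estimate unnecessary. Our treatment of the exact profile adapts the method of types \cite{Csiszar} on a finite partition, as in \cite{GOR}. It also uses an interiority property of moment vectors that is familiar from entropy minimization \cite{BL}.

The paper is organized as follows. Section~\ref{sec:problem} reduces safety to a lower-tail bound for the buffer. Section~\ref{sec:threshold} deduces the threshold theorem. The original proof of its safety half passes through a variational formula for the decay rate, a truncation, and Varadhan's lemma. Ours applies the large-deviation upper bound directly to sublevel sets, and needs neither a good rate function nor any condition on the topology.

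The larger saving is in Section~\ref{sec:nonparametric}. There the dual rule is shown to be safe without the compactness lemma and the aggregation inequality used in \cite{HPZ}. We then treat the exact nonparametric profile. Its safety is obtained in \cite{HPZ} from that of the dual rule, through two strong duality results and a decomposition of the profile. We instead exhibit one law at which to evaluate the supremum, and this works for an arbitrary moment class. Apart from \eqref{eq:lundberg} and the stated hypotheses, all proofs are self-contained.

\subsection*{Notation}

We write \(\E_P\) and \(\Prob_P\) for expectation and probability when the increment \(X\) has law \(P\). The empirical law of the sample is \(P_n=n^{-1}\sum_{i=1}^n\delta_{X_i}\). Relative entropy is \(D(Q\|P)=\int\log(\dd Q/\dd P)\,\dd Q\), with value \(+\infty\) unless \(Q\ll P\). The Euclidean norm is \(|\cdot|\), and \(x_+=\max\{x,0\}\). We use the conventions \(\log0=-\infty\), \(0/0=0\), \(x/\infty=0\), and \(x/0=\infty\) for \(x>0\). Every upper bound below encloses the event concerned in a measurable one. These bounds therefore hold for outer probability, and the measurability of the suprema in Section~\ref{sec:nonparametric} need not be checked.

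\section{Problem formulation}\label{sec:problem}

\paragraph{Ruin model.}
Let \(M\ge0\) be the all-time maximum of a random walk that starts at zero and has increment law \(P\). Put \(\gamma(P)=\sup\{\theta\ge0:\E_Pe^{\theta X}\le1\}\). By convexity and Fatou's lemma,
\begin{equation}\label{eq:gamma}
   \E_Pe^{\theta X}\le1\iff\theta\le\gamma(P),\qquad 0\le\theta<\infty .
\end{equation}
If \(\gamma(P)=\infty\), then \(X\le0\) almost surely, so \(M=0\) and ruin is impossible. We may therefore take the true law to satisfy \(0<\gamma(P)<\infty\). In particular we assume this for all laws in \(\mathcal P\), as do the standing assumptions of \cite{HPZ}. For lower bounds only, we also assume the Cram\'er--Lundberg asymptotic
\begin{equation}\label{eq:asymp}
   \lim_{x\to\infty}\frac1x\log\Prob_P\{M>x\}=-\gamma(P).
\end{equation}

\paragraph{Observation model.}
The sample \(X_1,\dots,X_n\) is i.i.d.\ with law \(P\) and independent of \(M\). In Section~\ref{sec:threshold} it enters through a statistic \(Q_n\) with values in a topological space \(\mathcal Q\).

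\begin{assumption}[Large-deviation bounds]\label{ass:ldp}
Each \(P\in\mathcal P\) has a function \(I_P:\mathcal Q\to[0,\infty]\) such that, for closed \(F\) and open \(U\),
\[
   \limsup_{n\to\infty}\frac1n\log\Prob_P\{Q_n\in F\}\le-\inf_FI_P,
   \qquad
   \liminf_{n\to\infty}\frac1n\log\Prob_P\{Q_n\in U\}\ge-\inf_UI_P .
\]
\end{assumption}

\paragraph{Objective.}
Fix \(c>0\). A capital buffer has the form \(nY_n\), where \(Y_n\in[0,\infty]\) is a function of the sample. It is \emph{safe at exponent \(c\) under \(P\)} if
\[
   \limsup_{n\to\infty}\frac1n\log\Prob_P\{M>nY_n\}\le-c .
\]
The following criterion removes \(M\) from the problem.

\begin{proposition}[Lower-tail criterion for safety]\label{prop:criterion}
Let \(\gamma=\gamma(P)\in(0,\infty)\). The buffer \(nY_n\) is safe at exponent \(c\) under \(P\) if
\begin{equation}\label{eq:criterion}
   \limsup_{n\to\infty}\frac1n\log\Prob_P\{Y_n\le t\}\le\gamma t-c
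   \qquad\text{for every }t>0 .
\end{equation}
Conversely, if \(Y_n\) is measurable and \eqref{eq:asymp} holds, then for every \(t>0\),
\begin{equation}\label{eq:converse}
   \frac1n\log\Prob_P\{M>nY_n\}\ge\frac1n\log\Prob_P\{Y_n\le t\}-\gamma t+o(1),
\end{equation}
so that \eqref{eq:criterion} is also necessary.
\end{proposition}

\begin{proof}
Fix \(h>0\) and an integer \(m\ge c/(\gamma h)\). If \(nY_n<M\le nmh\), then \(n(k-1)h<M\le nkh\) for some \(k\in\{1,\dots,m\}\), and hence \(Y_n\le kh\). Independence and \eqref{eq:lundberg} give
\[
   \Prob_P\{M>nY_n\}\le e^{-nc}+\sum_{k=1}^m e^{-n\gamma(k-1)h}\,\Prob_P\{Y_n\le kh\}.
\]
By \eqref{eq:criterion}, each of these finitely many terms is at most \(e^{-n(c-\gamma h)+o(n)}\). Letting \(h\downarrow0\) proves safety. For \eqref{eq:converse}, use \(\Prob_P\{M>nY_n\}\ge\Prob_P\{Y_n\le t\}\,\Prob_P\{M>nt\}\) and \eqref{eq:asymp}.
\end{proof}

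\section{The threshold between safe and unsafe profiles}\label{sec:threshold}

We now prove the two halves of the main result of \cite{HPZ}, with \(f^*\) as in \eqref{eq:fstar}. The first is their Theorem~4.2.

\begin{theorem}[Safety above the threshold]\label{thm:safe}
Under Assumption~\ref{ass:ldp}, let \(g(c,\cdot):\mathcal Q\to[0,\infty]\) be a lower semicontinuous function with \(g(c,\cdot)\ge f^*(c,\cdot)\). Then \(ng(c,Q_n)\) is safe at exponent \(c\) under every \(P\in\mathcal P\).
\end{theorem}

\begin{proof}
The set \(\{q:g(c,q)\le t\}\) is closed. On it \(f^*(c,q)\le t\), and hence \(I_P(q)\ge c-\gamma(P)t\). The upper bound in Assumption~\ref{ass:ldp}, applied to this set, gives \eqref{eq:criterion}.
\end{proof}

The second half, their Theorem~4.4, concerns the following rules.

\begin{definition}[Regular rules \cite{HPZ}]
Measurable buffers \(F_n(c,Q_n)\ge0\) form a \emph{regular} rule with limiting profile \(f'(c,\cdot)\) if this profile is continuous and \(F_n(c,\cdot)/n\) converges to it locally uniformly on \(\mathcal Q\).
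\end{definition}

\begin{theorem}[Failure below the threshold]\label{thm:unsafe}
Under Assumption~\ref{ass:ldp}, let \(F_n(c,Q_n)\) be regular with limiting profile \(f'(c,\cdot)\). Suppose that \(P\in\mathcal P\) satisfies \eqref{eq:asymp} and that \(I_P(q_0)+\gamma(P)f'(c,q_0)<c\) for some \(q_0\in\mathcal Q\). Then
\[
   \liminf_{n\to\infty}\frac1n\log\Prob_P\{M>F_n(c,Q_n)\}>-c .
\]
\end{theorem}

\begin{proof}
Choose \(t>f'(c,q_0)\) with \(I_P(q_0)+\gamma(P)t<c\). By regularity, \(q_0\) has an open neighbourhood on which \(F_n(c,\cdot)\le nt\) for all large \(n\). The statistic falls in it with probability at least \(e^{-nI_P(q_0)+o(n)}\). By \eqref{eq:converse}, the lower limit is at least \(-I_P(q_0)-\gamma(P)t>-c\).
\end{proof}

If \(f'(c,q_0)<f^*(c,q_0)\), then by \eqref{eq:fstar} some \(P\in\mathcal P\) satisfies the strict inequality in Theorem~\ref{thm:unsafe}. So when \eqref{eq:asymp} holds throughout \(\mathcal P\), every safe regular rule has \(f'\ge f^*\).

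\section{Nonparametric envelope classes}\label{sec:nonparametric}

In this section the statistic is \(P_n\). We make no use of Assumption~\ref{ass:ldp} or of semicontinuity, and verify \eqref{eq:criterion} by Markov's inequality.

\subsection{The conservative dual rule}

For \(0<a<b\) and \(B>1\), the two-level envelope of \cite{HPZ} is
\[
   \mathcal P_{a,b,B}=\{P:\E_Pe^{aX}\le1,\ \E_Pe^{bX}\le B\}.
\]
For \(y\in(a,b)\) and \(\zeta=(\lambda,\alpha,\beta,\eta)\in\R_+^4\), put \(s_{\zeta,y}(x)=\lambda+\alpha e^{ax}+\beta e^{bx}-\eta e^{yx}\). Let \(\mathcal N_y\) be the set of those \(\zeta\) for which \(s_{\zeta,y}\ge0\) on \(\R\) and \(\lambda+\alpha+\beta B=1+\eta\). For an empirical law \(Q\), define
\[
   H^d(Q,y)=\sup_{\zeta\in\mathcal N_y}\int\log s_{\zeta,y}\,\dd Q,
   \qquad
   H^d_b(Q)=\sup_{0\le\beta\le1}\int\log(1-\beta+\beta e^{bx})\,\dd Q(x).
\]
The conservative dual profile of \cite{HPZ} is
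\[
   f_{\rm cd}(c,Q)=\max\left\{\sup_{a<y<b}\frac{(c-H^d(Q,y))_+}{y},\ \frac{(c-H^d_b(Q))_+}{b}\right\}.
\]
Both \(H^d\) and \(H^d_b\) are suprema over linear combinations of a few nonnegative functions. Increasing a coefficient can only increase such a combination, which leads to the following bound.

\begin{lemma}[Upward rounding]\label{lem:round}
Let \(\varphi_1,\dots,\varphi_d\) be nonnegative and \(P\)-integrable, and let \(Z\subset\R^d\) be bounded. Suppose that \(s_z=\sum_lz_l\varphi_l\) satisfies \(s_z\ge0\) and \(\E_Ps_z\le1\) for every \(z\in Z\). Then, for every \(r\in\R\),
\[
   \Prob_P\Big\{\sup_{z\in Z}\int\log s_z\,\dd P_n\ge r\Big\}=O(n^de^{-nr}).
\]
\end{lemma}

\begin{proof}
Round each coordinate of \(z\in Z\) up to a multiple of \(1/n\). The resulting vectors \(z'\) form a set \(Z_n\) of size \(O(n^d)\). They satisfy \(s_{z'}\ge s_z\) and \(\E_Ps_{z'}\le1+A/n\), where \(A=\sum_l\E_P\varphi_l\). Hence
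\[
   \sup_{z\in Z}\prod_{i=1}^ns_z(X_i)\le\sum_{z'\in Z_n}\prod_{i=1}^ns_{z'}(X_i),
\]
and the right-hand side has mean at most \(e^A\,\#Z_n\). Apply Markov's inequality.
\end{proof}

We can now prove \cite[Proposition~6.5]{HPZ}.

\begin{proposition}[Safety of the dual rule]\label{prop:dual}
The buffer \(nf_{\rm cd}(c,P_n)\) is safe at exponent \(c\) under every \(P\in\mathcal P_{a,b,B}\).
\end{proposition}

\begin{proof}
Write \(\gamma=\gamma(P)\), so that \(\gamma\ge a\), and fix \(t>0\). Suppose first that \(\gamma<b\), and take \(y\in(\gamma,b)\). Then \(1<\E_Pe^{yX}<\infty\), and for \(\zeta\in\mathcal N_y\),
\[
   0\le\E_Ps_{\zeta,y}\le1-\eta\,(\E_Pe^{yX}-1)\le1 .
\]
This bounds \(\eta\), and the identity \(\lambda+\alpha+\beta B=1+\eta\) bounds the other coordinates. Lemma~\ref{lem:round} therefore applies with \(z=(\lambda,\alpha,\beta,-\eta)\), and gives
\[
   \Prob_P\{f_{\rm cd}(c,P_n)\le t\}\le\Prob_P\{H^d(P_n,y)\ge c-yt\}=O(n^4e^{n(yt-c)}).
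\]
Taking exponential rates and letting \(y\downarrow\gamma\) yields \eqref{eq:criterion}.

If \(b\le\gamma<\infty\), then \(\E_P(1-\beta+\beta e^{bX})\le1\) by \eqref{eq:gamma}. The lemma now gives
\[
   \Prob_P\{f_{\rm cd}(c,P_n)\le t\}\le\Prob_P\{H^d_b(P_n)\ge c-bt\}=O(n^2e^{n(bt-c)}),
\]
and \eqref{eq:criterion} follows because \(b\le\gamma\).
\end{proof}

\subsection{The exact profile of a moment class}

The three results of \cite{HPZ} are now proved. It remains to show that duality is also unnecessary for the safety of the exact profile
\[
   f^*_{\mathcal C}(c,Q)=\sup_{R\in\mathcal C}\frac{(c-D(Q\|R))_+}{\gamma(R)} .
\]
We call \(\mathcal C\) a \emph{moment class} if \(\mathcal C=\{R:\E_R|\varphi|<\infty,\ \E_R\varphi\in\Gamma\}\) for a Borel map \(\varphi:\R\to\R^d\) and an arbitrary set \(\Gamma\subset\R^d\). The envelope \(\mathcal P_{a,b,B}\) is the case \(\varphi(x)=(e^{ax},e^{bx})\) and \(\Gamma=[0,1]\times[0,B]\).

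To bound \(f^*_{\mathcal C}(c,P_n)\) from below, one good law \(R\) suffices. The true law will not do, since \(D(P_n\|P)=\infty\) when \(P\) has no atoms. We instead move most of its mass onto the observations while keeping its moments.

\begin{lemma}[Moment matching]\label{lem:match}
Let \(\varphi:\R\to\R^d\) be Borel with \(\E_P|\varphi|<\infty\), and let \(\kappa\in(0,1)\). There are an integer \(k\) and measurable functions \(W_n\ge0\) of the sample, with \(\E_PW_n\le(n+1)^k\), such that almost surely some probability law \(R\) satisfies
\[
   \E_R|\varphi|<\infty,\qquad \E_R\varphi=\E_P\varphi,\qquad e^{nD(P_n\|R)}\le(1-\kappa)^{-n}W_n .
\]
\end{lemma}

\begin{proof}
Append the constant \(1\) to the coordinates of \(\varphi\). Then \(|\varphi|\ge1\), and any nonnegative measure that gives \(\varphi\) the integral \(\E_P\varphi\) is a probability law.

\emph{Room for a correction.} The set \(\{\E_Ph\varphi:h\text{ Borel},\ |h|\le1\}\) is convex and symmetric. It therefore contains a centred ball of some radius \(\rho>0\) in its linear span \(V\). If \(v\perp V\), the choice \(h=\operatorname{sign}(v\cdot\varphi)\) shows that \(\E_P|v\cdot\varphi|=0\). Hence \(\varphi(X)\in V\) almost surely.

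\emph{Reweighting.} Put \(\varepsilon=\kappa\rho/\E_P|\varphi|\). Partition \(\R\) into finitely many Borel cells, on each of which the values of the unit vector \(\varphi/|\varphi|\) lie within \(\varepsilon\) of one another. Let \(A_1,\dots,A_k\) be the cells of positive probability, and put \(m_j=\E_P|\varphi|\one_{A_j}\). Almost surely, every \(X_i\) lies in one of these cells and has \(\varphi(X_i)\in V\). Let \(N_j\) be the number of observations in \(A_j\), and define
\[
   w_i=\frac{m_j}{N_j|\varphi(X_i)|}\quad\text{for }X_i\in A_j,
   \qquad
   \mu=\sum_{i=1}^nw_i\delta_{X_i}+\sum_{j:N_j=0}P|_{A_j}.
\]
The measures \(|\varphi|\,\dd\mu\) and \(|\varphi|\,\dd P\) both give mass \(m_j\) to \(A_j\). Integrating \(\varphi/|\varphi|\) against them, cell by cell, shows that \(\Delta=\E_P\varphi-\int\varphi\,\dd\mu\) satisfies \(|\Delta|\le\varepsilon\sum_jm_j=\kappa\rho\). As \(\Delta\in V\), there is an \(h\) with \(|h|\le1\) and \(\kappa\E_Ph\varphi=(1-\kappa)\Delta\). The nonnegative measure
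\[
   \dd R=(1-\kappa)\,\dd\mu+\kappa(1+h)\,\dd P
\]
then has \(\int|\varphi|\,\dd R<\infty\) and \(\int\varphi\,\dd R=\E_P\varphi\).

\emph{Entropy cost.} Since \(R\ge(1-\kappa)\sum_iw_i\delta_{X_i}\) and tied observations have equal weights,
\[
   e^{nD(P_n\|R)}=\prod_{i=1}^n\frac{\dd P_n}{\dd R}(X_i)\le(1-\kappa)^{-n}\prod_{i=1}^n\frac1{nw_i}.
\]
For a probability vector \(p=(p_1,\dots,p_k)\), the function \(\ell_p=\sum_jp_j|\varphi|\one_{A_j}/m_j\) has \(P\)-mean one. For \(p=(N_j/n)_j\) it satisfies \(\ell_p(X_i)=1/(nw_i)\). We may thus take \(W_n=\sum_p\prod_i\ell_p(X_i)\), where the sum runs over the at most \((n+1)^k\) probability vectors whose entries are multiples of \(1/n\).
\end{proof}

\begin{theorem}[Safety of the exact profile]\label{thm:exact}
For every moment class \(\mathcal C\), the buffer \(nf^*_{\mathcal C}(c,P_n)\) is safe at exponent \(c\) under every \(P\in\mathcal C\) with \(\gamma(P)>0\).
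\end{theorem}

\begin{proof}
We may assume \(\gamma(P)<\infty\). Fix \(t>0\), \(\kappa\in(0,1)\) and \(y>\gamma(P)\). By \eqref{eq:gamma} and monotone convergence, \(\psi(x)=\min\{e^{yx},L\}\) has \(\E_P\psi>1\) for some finite \(L\). Apply Lemma~\ref{lem:match} to \((\varphi,\psi)\). The resulting law \(R\) belongs to \(\mathcal C\), and \(\E_Re^{yX}\ge\E_R\psi>1\) shows that \(\gamma(R)<y\). So \(f^*_{\mathcal C}(c,P_n)\le t\) implies \(D(P_n\|R)\ge c-yt\), and Markov's inequality gives
\[
   \Prob_P\{f^*_{\mathcal C}(c,P_n)\le t\}
   \le\Prob_P\{W_n\ge(1-\kappa)^ne^{n(c-yt)}\}
   \le(n+1)^k(1-\kappa)^{-n}e^{n(yt-c)} .
\]
Take exponential rates, and then let \(\kappa\downarrow0\) and \(y\downarrow\gamma(P)\). This yields \eqref{eq:criterion}.
\end{proof}

\section{Conclusion}

The threshold theorem of \cite{HPZ} and its nonparametric counterpart both follow from one test: the buffer should fall below \(nt\) with probability at most \(e^{-n(c-\gamma(P)t)+o(n)}\). The test can be checked on a closed sublevel set, on a grid of coefficients, or on a reweighted sample. The last method extends safety of the exact profile from the two-level envelope to all moment classes.

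The tools we have removed remain useful for other purposes. Aggregation gives a finite-sample prefactor that does not depend on \(P\), whereas our constants do, and strong duality makes the exact profile computable. Neither is needed for safety at exponent \(c\).

\end{document}
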